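\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\LC}{\mathfrak{LC}}
\newcommand{\SC}{\mathfrak{SC}}
\newcommand{\VC}{\mathfrak{VC}}
\newcommand{\UC}{\mathfrak{UC}}
\newcommand{\TC}{\Theta\mathfrak{C}}
\DeclareMathOperator{\var}{var}
\begin{document}
\title[A topology of bounded variation type for Carath\'eodory functions]
{A topology of bounded variation type for Carath\'eodory functions: skew-product flows without $m$-bounds or $l$-bounds}
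\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Fr\'echet spaces of Carath\'eodory functions are obtained by integrating vector fields along curves of bounded variation. Existence and continuous dependence of solutions, and the continuity of the linearized skew-product flows of every order, are proved with no assumption on $m$-bounds or $l$-bounds. Among the solid topologies weaker than the classical one, the new topology is the coarsest with these properties. The topologies $\T_\Theta$ of Longo, Novo and Obaya for which their continuity theorem holds without its hypothesis are determined, and their differentiability theorem is replaced by a necessary and sufficient condition. As an application, a vector field of class $C^{k+1}$ as a map from $\R^N$ into $L^1_{loc}$, $k\ge1$, is shown to generate a flow of class $C^k$, and this loss of one derivative is sharp.
\end{abstract}
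\maketitle

\section{Introduction}
This paper studies the topologies on spaces of Carath\'eodory functions for which the solutions of
\begin{equation}\label{eq:sys}
\dot x=f(t,x),\qquad \dot y=F(t,x)\,y+h(t,x)
\end{equation}
vary continuously with the coefficients and the initial data. The question goes back to Miller and Sell~\cite{MS} and Artstein~\cite{A75,A77}. Longo, Novo and Obaya~\cite{LNO} introduced topologies $\T_\Theta$ in which a field is integrated along all the curves with prescribed moduli of continuity $\Theta$. They proved that $\T_\Theta$ gives continuous dependence on any set of fields with equicontinuous $m$-bounds, $\Theta$ being determined by that set \cite[Theorem 5.5]{LNO}, and that the pointwise topology $\T_D$ does so on sets with bounded $l$-bounds \cite[Theorem 5.8]{LNO}. Under the first hypothesis they also showed that limits of pairs $(f,J_xf)$ have differentiable flows \cite[Theorem 6.1]{LNO}. They later extended the theory to weak topologies~\cite{LNO2} and, with Sanz, to equations given by measures~\cite{LNOS}. In all these continuity theorems the convergent sequences of fields have equicontinuous $m$-bounds, either by hypothesis or as a consequence of it. So do the sequences which converge in the classical topology $\T_B$.

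We remove these restrictions and identify the weakest topology which allows it. The starting point is to stop a solution when its length reaches a given value. The stopped solution then belongs to a fixed compact set of curves of bounded variation, whatever the size of the field.

The paper is arranged as follows. Section~\ref{sec:spaces} introduces the topology $\T_V$, given by the seminorms
\[
\|f\|_{I,j}=\sup\Big\{\int_I|f(t,\gamma(t))|\,dt\ \Big|\ \sup|\gamma|\le j,\ \var\gamma\le j\Big\},
\]
and describes the completion $\VC$ of the space $\LC$ of Lipschitz Carath\'eodory functions. Section~\ref{sec:base} shows that time translation is a continuous flow on $\VC$.

In Section~\ref{sec:bounds} we express $\T_V$ without reference to curves. We then exchange the integral and the supremum in the definition of the $l$-bounds, and prove that a Lipschitz condition on $x\mapsto f(\cdot,x)\in L^1_{loc}$, with small constants on the intervals of a partition, is enough to make $\T_D$ and $\T_V$ agree.

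Section~\ref{sec:cont} contains the main results. Every field in $\VC$ has solutions, and the skew-product flow of \eqref{eq:sys} is continuous on the set of all the fields with uniqueness, which includes $\LC$ (Theorem~\ref{thm:cont} and Corollary~\ref{cor:flow}). For the topologies of \cite{LNO}, with exponent $p$, the hypothesis on the $m$-bounds can be dropped if and only if some $\theta\in\Theta$ satisfies $\liminf_{s\to0^+}\theta(s)/s^{1-1/p}>0$ (Theorem~\ref{thm:range}). This never happens for $p=1$, so a different topology is needed there. Theorem~\ref{thm:opt} shows which one: a solid topology weaker than $\T_B$ makes \eqref{eq:sys}, or just the variational system, continuous on the whole space if and only if it is finer than $\T_V$. All the topologies of \cite{LNO} are solid; we do not classify the non-solid ones. If only the uniform convergence of $x$ is required, no coarsest topology exists, solid or not (Proposition~\ref{prop:none}).

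Section~\ref{sec:lin} treats linearization. Fields with $k$ derivatives in $\VC$ have flows of class $C^k$, depending continuously on the field (Theorem~\ref{thm:Ck}). This applies to every field of class $C^{k+1}$ as a map $\R^N\to L^1_{loc}$, although such a field may be unbounded on every ball at almost every time. For fields in $\LC$, Theorem~\ref{thm:iff} gives a necessary and sufficient condition for the flow to be of class $C^1$, which contains \cite[Theorem 6.1]{LNO}.

Several ideas used here have precedents. The form of our definitions is taken from \cite{LNO}. The search for a smallest topology of continuity is due to Artstein~\cite{A75,A75b}, who found one under a Lipschitz condition and who also considered convergence of solutions in $W^{1,1}$ \cite{A97}. Conditions imposed along curves appear in Bressan's work on discontinuous equations~\cite{B}. The value function in Proposition~\ref{prop:dual} is analogous to the width functions of Alberti, Cs\"ornyei and Preiss~\cite{ACP}. Example~\ref{ex:wild} is related to the regularization by irregular paths of Catellier and Gubinelli~\cite{CG} and Harang and Perkowski~\cite{HP}. Their method reaches much rougher fields, but needs H\"older regularity in time of the averaged field, which is not assumed here.

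\section{Spaces and topologies of bounded variation type}\label{sec:spaces}
We write $|\cdot|$ for the Euclidean norm and the associated operator norm, $B_r$ for the closed ball of $\R^N$ with center $0$ and radius $r$, and $e_1$ for the first coordinate vector. The letters $I,J$ denote compact intervals, $j$ a positive integer and $D$ a countable dense subset of $\R^N$. We put $\chi(s)=\max\{1-|s|,0\}$. The total variation of a curve $\gamma$ is $\var\gamma$, and curves are extended by constants to larger intervals whenever needed. For a Borel function $f\colon\R\times\R^N\to\R^M$ we set
\[
f[\gamma](t)=f(t,\gamma(t)),\qquad f[x]=f(\cdot,x)\quad(x\in\R^N).
\]
The target space $\R^M$ will be clear from the context and is omitted from the notation.

We recall the notions of \cite{LNO}. Let $1\le p<\infty$. A Borel function $f$ \emph{has $m$-bounds} if for each $j$ there is $m^j_f\in L^p_{loc}$ with $|f(t,\cdot)|\le m_f^j(t)$ on $B_j$ for a.e.~$t$. Such a function is in $\SC_p$ if $f(t,\cdot)$ is continuous for a.e.~$t$. It is in $\LC_p$ if, for each $j$, the Lipschitz constant $l^j_f(t)$ of $f(t,\cdot)$ on $B_j$, called its \emph{$l$-bound}, is in $L^p_{loc}$.

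A \emph{suitable set of moduli of continuity} $\Theta$ consists of continuous non-decreasing functions $\theta^I_j$ with $\theta_j^I(0)=0$, indexed by $j$ and by the intervals $I$ with rational endpoints, and non-decreasing in $I$ and $j$. The set of curves $I\to B_j$ with modulus $\theta^I_j$ is $\K^I_j$. The space $\TC_p$ consists of the functions with $m$-bounds for which $\gamma\mapsto f[\gamma]$ is continuous from each $(\K^I_j,\|\cdot\|_\infty)$ into $L^p(I)$. The topologies $\T_B$, $\T_\Theta$ and $\T_D$ are generated by the seminorms $\sup_\gamma\|f[\gamma]\|_{L^p(I)}$, where $\gamma$ runs respectively over $C(I,B_j)$, over $\K^I_j$, or over a single point of $D$.

A set $E$ has \emph{bounded $l$-bounds} if each family $\{l^j_f\mid f\in E\}$ is bounded in $L^p_{loc}$. It has \emph{equicontinuous $m$-bounds} if each function
\begin{equation}\label{eq:thetaE}
\theta^I_j(s)=\sup_{f\in E,\ t\in I}\int_t^{t+s}m^j_f(u)\,du
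\end{equation}
tends to $0$ with $s$. When the index $p$ is omitted, $p=1$. This case gives the largest spaces and the weakest topologies.

\begin{defn}
Let $\V^I_j$ be the set of curves $\gamma\colon I\to B_j$, not necessarily continuous, with $\var\gamma\le j$, endowed with the distance of $L^1(I)$. A Borel function $f$ belongs to $\VC$ if $\gamma\mapsto f[\gamma]$ maps each $\V^I_j$ continuously into $L^1(I)$. The topology $\T_V$ is generated by the seminorms
\[
\|f\|_{I,j}=\sup_{\gamma\in\V^I_j}\|f[\gamma]\|_{L^1(I)},
\]
and two functions are identified when all these seminorms vanish on their difference.
\end{defn}

No $m$-bound is required. The following facts will be used repeatedly.
\begin{itemize}
\item[(V1)] $\V^I_j$ is convex, and it is compact by Helly's theorem. Hence, for $f\in\VC$, the map $\gamma\mapsto f[\gamma]$ is uniformly continuous on $\V^I_j$. Its image is compact in $L^1(I)$, and so bounded and uniformly integrable.
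\item[(V2)] For a partition $\pi=\{t_i\}$ of $I$, let $\gamma^\pi=\gamma(t_i)$ on $[t_i,t_{i+1})$. Every $\gamma\in\V^I_j$ is the limit in $\V^I_j$ of the curves $\gamma^\pi$ as the mesh tends to $0$. By mollification, it is also a limit of Lipschitz curves of $\V_j^I$.
\item[(V3)] Given $\delta>0$, the level sets of the integer part of $\delta^{-1}\var\gamma|_{[\min I,t]}$ split $I$ into at most $1+\delta^{-1}\var\gamma$ intervals, not necessarily closed, on which $\gamma$ has variation at most $\delta$. In particular,
\begin{equation}\label{eq:long}
\|f[\gamma]\|_{L^1(I)}\le(1+\var\gamma)\,\|f\|_{I,j}
\end{equation}
for every $\gamma\colon I\to B_j$ of bounded variation.
\end{itemize}
By (V2), an element of $\VC$ is determined by the functions $f[x]$, $x\in D$. Dominated convergence gives $\LC\subset\SC\subset\VC$, and (V2) gives $\T_D\le\T_V\le\T_B$ on $\SC$. By Fubini's theorem, $\VC$ is continuously included in $L^1_{loc}(\R^{1+N})$.

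For $f\in L^1_{loc}(\R^{1+N})$ and $0<\ep\le1$, let $f^\ep$ be the convolution of $f$ in $x$ with a standard mollifier $\rho_\ep$ supported in $B_\ep$. We set it equal to $0$ on the null set of times at which $f(t,\cdot)$ is not locally integrable.

\begin{prop}\label{prop:complete}
$(\VC,\T_V)$ is a Fr\'echet space. If $f\in\VC$, then $f^\ep\in\LC$ and $f^\ep\to f$ in $\T_V$. Thus $\VC$ is the completion of $(\LC,\T_V)$.
\end{prop}
\begin{proof}
The seminorms $\|\cdot\|_{[-n,n],n}$ generate $\T_V$. From a Cauchy sequence extract a subsequence with $\|f_{n+1}-f_n\|_{[-n,n],n}\le2^{-n}$. Let $f=\lim f_n$ where the limit exists, and $f=0$ elsewhere. For $\gamma\in\V^I_j$ the series $\sum(f_{n+1}-f_n)[\gamma]$ converges absolutely in $L^1(I)$, so $f_n[\gamma]\to f[\gamma]$ almost everywhere. Moreover $\|f-f_n\|_{I,j}\le2^{1-n}$ when $I\subset[-n,n]$ and $j\le n$. Hence $\gamma\mapsto f[\gamma]$ is a uniform limit of continuous maps, and $f\in\VC$.

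Each derivative in $x$ of $f^\ep(t,\cdot)$ is bounded on $B_j$ by a constant times $\int_{B_{j+1}}|f(t,x)|\,dx$, so $f^\ep\in\LC$. Finally,
\[
\|f^\ep[\gamma]-f[\gamma]\|_{L^1(I)}\le\sup_{|z|\le\ep}\|f[\gamma-z]-f[\gamma]\|_{L^1(I)},
\]
which tends to $0$ uniformly on $\V^I_j$, by (V1) applied to $\V^I_{j+1}$.
\end{proof}

In particular, two functions of $\VC$ which agree a.e.\ in $\R^{1+N}$ are identified. The next definition is therefore unambiguous.

\begin{defn}
For $k\ge0$, the space $\VC^k$ consists of the $f\in\VC$ whose distributional derivatives $\partial_x^\alpha f$, $|\alpha|\le k$, are represented by elements of $\VC$. It is a Fr\'echet space for the seminorms $\|\partial^\alpha_xf\|_{I,j}$.
\end{defn}

\section{Continuity of the base flow}\label{sec:base}
Write $f_t(s,x)=f(s+t,x)$.

\begin{thm}\label{thm:base}
For every $k\ge0$, the map $(t,f)\mapsto f_t$ is a continuous flow on $\VC^k$.
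\end{thm}
\begin{proof}
Translations commute with derivatives, so we may take $k=0$. Let $t,\tau\in[-r,r]$, $I'=I+[-r,r]$, $f,\tilde f\in\VC$ and $g\in\LC$. Since $\|f_t\|_{I,j}\le\|f\|_{I',j}$,
\[
\|\tilde f_\tau-f_t\|_{I,j}\le\|\tilde f-f\|_{I',j}+2\|f-g\|_{I',j}+\int_I\sup_{B_j}|g_\tau(s,\cdot)-g_t(s,\cdot)|\,ds .
\]
The map $s\mapsto g(s,\cdot)$ is locally Bochner integrable with values in the separable space $C(B_j)$, so the last term tends to $0$ as $\tau\to t$. The second term can be made arbitrarily small by Proposition~\ref{prop:complete}.
\end{proof}

Consequently the \emph{hull} of any $f\in\VC^k$, that is, the closure of $\{f_t\mid t\in\R\}$, is a complete invariant set carrying a continuous flow.

\section{Variable $m$-bounds and mean $l$-bounds}\label{sec:bounds}
The primitive $u$ of an $m$-bound satisfies $\int_s^t|f(r,x)|\,dr\le u(t)-u(s)$. We first show that passing to $\T_V$ amounts to letting $u$ depend on $x$ in a Lipschitz way.

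\begin{prop}\label{prop:dual}
Let $f\in\VC$ and $I=[a,b]$. Let $\mu$ be the infimum of the $\lambda\ge0$ for which there is $u\colon I\times B_j\to[0,\lambda]$, $\lambda$-Lipschitz in $x$, such that
\begin{equation}\label{eq:u}
\int_s^t|f(r,x)|\,dr\le u(t,x)-u(s,x)\qquad(a\le s\le t\le b,\ x\in B_j).
\end{equation}
Then $\mu\le\|f\|_{I,j}\le(1+j)\,\mu$.
\end{prop}
\begin{proof}
Given such a $u$ and $\gamma\in\V^I_j$, summation by parts gives
\[
\|f[\gamma^\pi]\|_{L^1(I)}\le\sum_i\big(u(t_{i+1},\gamma(t_i))-u(t_i,\gamma(t_i))\big)\le\lambda+\lambda\var\gamma ,
\]
and the second inequality follows from (V2). For the first one, take $\lambda=\|f\|_{I,j}$ and
\[
u(t,x)=\sup\Big\{\int_a^t|f[\gamma]|\,dr-\lambda\var\gamma\ \Big|\ \gamma\colon[a,t]\to B_j,\ \var\gamma<\infty,\ \gamma(t)=x\Big\}.
\]
Constant curves and \eqref{eq:long} give $0\le u\le\lambda$. Changing the value of $\gamma$ at the single point $t$ shows that $u(t,\cdot)$ is $\lambda$-Lipschitz. Prolonging $\gamma$ by a constant gives \eqref{eq:u}.
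\end{proof}

\begin{exmpl}
Let $\phi_n\colon\R\to[0,1]$ be Lipschitz and $1$-periodic, with $\phi_n(0)=1$ and $\int_0^1\phi_n\le1/n$. Put $f_n(t,x)=\sqrt n\,\phi_n(nt-x_1)\,e_1$. The function $u(t,x)=\int_a^t|f_n(r,x)|\,dr$ is bounded on $I\times\R^N$ by $(|I|+1)/\sqrt n$ and is $(1/\sqrt n)$-Lipschitz in $x$. Hence $f_n\to0$ in $\T_V$, although every $m$-bound of $f_n$ is at least $\sqrt n$. In particular, $\T_V$ is strictly weaker than $\T_B$.
\end{exmpl}

We turn to the $l$-bounds.

\begin{defn}
The \emph{mean $l$-bound} of $f\in\VC$ on $J\times B_j$ is
\[
L_{J,j}(f)=\sup_{x,y\in B_j,\ x\ne y}\ \int_J\frac{|f(t,x)-f(t,y)|}{|x-y|}\,dt .
\]
A set $E\subset\VC$ has \emph{divisible mean $l$-bounds} if for all $I$, $j$ and $\ep>0$ there is $K$ with the following property: for each $f\in E$, the interval $I$ can be partitioned into at most $K$ intervals $J$, depending on $f$, with $L_{J,j}(f)\le\ep$.
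\end{defn}

Since $L_{J,j}(f)\le\int_Jl^j_f$, every set with bounded $l$-bounds has this property. The property passes to finite unions and, by superposing partitions, from $E$ to $E-E$. It implies that the maps $x\mapsto f[x]\in L^1(I)$, $f\in E$, are uniformly Lipschitz on each ball. The basic estimate is the following one.

\begin{lem}\label{lem:key}
Let $f\in\VC$ and $J=[a,b]$ with $L_{J,j}(f)<\infty$. If $\gamma\colon J\to B_j$ has bounded variation, then
\[
\big\|f[\gamma]-f[\gamma(a)]\big\|_{L^1(J)}\le L_{J,j}(f)\,\var\gamma .
\]
\end{lem}
\begin{proof}
For every $t\in[a,b)$, telescoping gives
\[
|f(t,\gamma^\pi(t))-f(t,\gamma(a))|\le\sum_i|f(t,\gamma(t_{i+1}))-f(t,\gamma(t_i))|,
\]
where the sum runs over the whole partition. The integral over $J$ of the right-hand side is at most $L_{J,j}(f)\var\gamma$. We conclude by (V2).
\end{proof}

\begin{thm}\label{thm:DV}
Let $E\subset\VC$ have divisible mean $l$-bounds. If $f_n\in E$ and $(f_n[x])$ converges in $L^1_{loc}$ for each $x\in D$, then $(f_n)$ converges in $(\VC,\T_V)$. Hence $\T_D$ and $\T_V$ agree on $E$ and give it the same closure.
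\end{thm}
\begin{proof}
Fix $I$, $j$, $\ep$, and let $K$ correspond to $E-E$. Applying Lemma~\ref{lem:key} on each interval of the partition, we get
\[
\|f_n-f_m\|_{I,j}\le K\sup_{x\in B_j}\|f_n[x]-f_m[x]\|_{L^1(I)}+\ep j .
\]
The maps $x\mapsto f_n[x]$ are uniformly Lipschitz on $B_j$ and converge on a dense subset, so the supremum tends to $0$. Thus $(f_n)$ is a Cauchy sequence. The last assertion follows because $\T_D$ is Hausdorff on $\VC$.
\end{proof}

Let $C^k(\R^N,L^1_{loc})$ be the space of maps $\varphi\colon\R^N\to L^1_{loc}$ of class $C^k$, with the seminorms $\sup_{x\in B_j}\|\partial^\alpha\varphi(x)\|_{L^1(I)}$, $|\alpha|\le k$. These involve constant curves only.

\begin{thm}\label{thm:embed}
Let $k\ge0$. For each $\varphi\in C^{k+1}(\R^N,L^1_{loc})$ there is a unique $f\in\VC^k$ with $f[x]=\varphi(x)$ for all $x$, and the linear map $\varphi\mapsto f$ is continuous.
\end{thm}
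\begin{proof}
Choose a Borel function $g\in L^1_{loc}(\R^{1+N})$ with $g[x]=\varphi(x)$ for a.e.~$x$. Then $g^\ep$ and its derivatives in $x$ belong to $\LC$, we have $g^\ep[x]=(\rho_\ep*\varphi)(x)$ for all $x$, and $\rho_\ep*\varphi\to\varphi$ in $C^{k+1}(\R^N,L^1_{loc})$. If $h\in\VC$ and $x\mapsto h[x]$ is of class $C^1$, Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:embed}
\|h\|_{I,j}\le\sup_{x\in B_j}\|h[x]\|_{L^1(I)}+j\sum_{i=1}^N\sup_{x\in B_j}\|\partial_i(h[x])\|_{L^1(I)} .
\end{equation}
Applied to $h=\partial_x^\alpha(g^\ep-g^{\ep'})$, $|\alpha|\le k$, this shows that $g^\ep$ converges in $\VC^k$. The limit $f$ satisfies $f[x]=\varphi(x)$, which determines it. Continuity follows from \eqref{eq:embed}.
\end{proof}

From now on we regard $C^{k+1}(\R^N,L^1_{loc})$ as a subset of $\VC^k$.

\section{Continuous dependence for ODEs on the whole space}\label{sec:cont}
A \emph{solution} of a field $f\in\VC$ with values in $\R^N$ is a locally absolutely continuous curve with $\dot x=f[x]$ a.e. An \emph{arc of $f$ in $I\times B_j$} is a solution $\gamma\colon J\to B_j$ with $J\subset I$; its variation is $\|f[\gamma]\|_{L^1(J)}$. For $f_n,f\in\VC$ we consider two conditions, each required for all $I$ and $j$.
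\begin{itemize}
\item[(A)] $\|(f_n-f)[\gamma]\|_{L^1(J)}\to0$, uniformly over the arcs $\gamma$ of $f_n$ in $I\times B_j$ with $\var\gamma\le1$.
\item[(W)] For large $n$ the arcs $\gamma$ of $f_n$ in $I\times B_j$ have uniformly bounded variation, and $\int_J(f_n-f)[\gamma]\,dt\to0$ uniformly over these arcs.
\end{itemize}
Convergence in $\T_V$ clearly implies (A). The weak condition (W) will allow us to treat weak convergence at the same time.

\begin{lem}\label{lem:length}
Assume {\rm(A)} and fix $I$, $j$. There is $\delta>0$ such that, for large $n$, every arc of $f_n$ in $I\times B_j$ with $|J|\le\delta$ has variation less than $1$. Consequently {\rm(W)} holds, and {\rm(A)} holds without the restriction $\var\gamma\le1$.
\end{lem}
\begin{proof}
By (V1), choose $\delta$ so that $\|f[\gamma]\|_{L^1(J)}\le1/3$ for $\gamma\in\V^I_j$ and $|J|\le\delta$. Take $n$ so large that the quantity in (A) is at most $1/3$. An arc with $|J|\le\delta$ and variation at least $1$ contains an arc $\gamma$ with variation exactly $1$, and then $1=\|f_n[\gamma]\|_{L^1}\le2/3$, which is absurd. For the last assertion, cut any arc into at most $1+|I|/\delta$ arcs of duration at most $\delta$.
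\end{proof}

\begin{lem}\label{lem:comp}
Assume {\rm(W)}. Let $I=[t_0,T]$, and let $\gamma_n\colon[t_0,T_n]\to B_j$ be arcs of $f_n$ with $T_n\le T$. Along a subsequence, $T_n\to T_*$ and $\gamma_n$ converges uniformly on $I$ to a curve which is a solution of $f$ on $[t_0,T_*]$ and is constant afterwards.
\end{lem}
\begin{proof}
For large $n$ the curves $\gamma_n$ lie in one set $\V^I_i$. Along a subsequence, $T_n\to T_*$, $\gamma_n(t_0)\to x_0$ and $\gamma_n\to\xi$ in $\V^I_i$, so that $f[\gamma_n]\to f[\xi]$ in $L^1(I)$. By (W),
\[
\gamma_n(t)=\gamma_n(t_0)+\int_{t_0}^{\min\{t,T_n\}}f[\gamma_n]\,ds+o(1)\longrightarrow\gamma(t):=x_0+\int_{t_0}^{\min\{t,T_*\}}f[\xi]\,ds
\]
uniformly on $I$. Thus $\gamma=\xi$ a.e., and $f[\xi]=f[\gamma]$ a.e.
\end{proof}

\begin{thm}\label{thm:exist}
If $f\in\VC$, every Cauchy problem for $\dot x=f(t,x)$ has a solution. Every solution extends to a maximal one, which is defined on an open interval and is unbounded near each finite endpoint.
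\end{thm}
\begin{proof}
The theorem is classical for fields in $\LC$ (see \cite[Chapter 2]{CL}), and in particular for $f_n=f^{1/n}$. These fields satisfy (A). Let $|x_0|\le j-1$. By Lemma~\ref{lem:length}, for large $n$ the solution of $f_n$ through $(t_0,x_0)$ stays in $B_j$ on a fixed interval $[t_0,t_0+\delta]$. Lemma~\ref{lem:comp} gives a solution of $f$ there. The argument for $t\le t_0$ is the same, and maximal solutions exist by Zorn's lemma. If a solution is bounded near a finite endpoint, Lemma~\ref{lem:length} with $f_n=f$ shows that it has finite variation there. It then has a limit and can be continued.
\end{proof}

Let $\UC$ be the set of $f\in\VC$ for which each Cauchy problem has only one maximal solution. It is invariant under time translation and contains $\LC$; we shall see that it contains $\VC^1$. For $f\in\UC$, we denote by $x(\cdot,f,x_0)$ the maximal solution with $x(0)=x_0$, and by $I_{f,x_0}$ its domain. If $F,h\in\VC$, the second equation of \eqref{eq:sys} is linear with locally integrable coefficients on $I_{f,x_0}$.

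\begin{thm}\label{thm:cont}
Let $f\in\UC$, $x=x(\cdot,f,x_0)$ and $0\in I\subset I_{f,x_0}$. Let $x_n$ be maximal solutions of fields $f_n\in\VC$ with $x_n(0)\to x_0$.
\begin{itemize}
\item[(i)] If {\rm(W)} holds, then $x_n$ is defined on $I$ for large $n$ and $x_n\to x$ uniformly on $I$. If {\rm(A)} holds, in particular if $f_n\to f$ in $\T_V$, then $x_n\to x$ in $W^{1,1}(I)$.
\item[(ii)] Assume {\rm(W)}, and let $F_n\to F$ and $h_n\to h$ in $(\VC,\T_V)$. If $\dot y_n=F_n[x_n]\,y_n+h_n[x_n]$, $\dot y=F[x]\,y+h[x]$ and $y_n(0)\to y(0)$, then $y_n\to y$ in $W^{1,1}(I)$.
\end{itemize}
\end{thm}
\begin{proof}
(i) By symmetry we may take $I=[0,T]$. Fix $j>\max_I|x|$. By Theorem~\ref{thm:exist}, for large $n$ there is a largest $T_n\le T$ such that $x_n$ is defined on $[0,T_n]$ with values in $B_j$. Either $T_n=T$ or $|x_n(T_n)|=j$. By Lemma~\ref{lem:comp} and uniqueness, every subsequence has a further subsequence along which $\max_{[0,T_n]}|x_n-x|\to0$. Hence this holds for the whole sequence, and $T_n=T$ for large $n$.

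By (W), the convergence $x_n\to x$ takes place within one set $\V^I_i$. Under (A), both terms of
\[
\dot x_n-\dot x=(f_n-f)[x_n]+\big(f[x_n]-f[x]\big)
\]
tend to $0$ in $L^1(I)$, the first one by Lemma~\ref{lem:length}.

(ii) We have $\|F_n[x_n]-F[x]\|_{L^1(I)}\le\|F_n-F\|_{I,i}+\|F[x_n]-F[x]\|_{L^1(I)}\to0$, and likewise for $h_n$. Gronwall's inequality gives $y_n\to y$ uniformly, and the equation then gives $\dot y_n\to\dot y$ in $L^1(I)$.
\end{proof}

Since $\T_V$ is metrizable, Theorems~\ref{thm:base} and~\ref{thm:cont} yield the following result.

\begin{cor}\label{cor:flow}
Let $(x,y)$ be the solution of \eqref{eq:sys} with initial value $(x_0,y_0)$. The map
\[
(t,f,F,h,x_0,y_0)\mapsto\big(f_t,F_t,h_t,x(t),y(t)\big),\qquad t\in I_{f,x_0},
\]
has an open domain and is a continuous local skew-product flow on the whole of $\UC\times\VC\times\VC\times\R^N\times\R^N$, for the topology $\T_V$.
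\end{cor}

\begin{rmk}\label{rmk:recover}
Suppose that $E\subset\LC_p$ has equicontinuous $m$-bounds and that $\Theta$ is given by \eqref{eq:thetaE}. The arcs in $I\times B_j$ of the fields of $E$ then belong to $\K^I_j$, so convergence in $\T_\Theta$ of a sequence of $E$ implies (A). Thus Theorem~\ref{thm:cont}(i) contains \cite[Theorem 5.5(i)]{LNO}, even though $\T_\Theta$ need not be finer than $\T_V$.
\end{rmk}

Part (i) of the next theorem contains \cite[Theorem 5.8(i)]{LNO}. Part (ii) contains the continuity theorem for Carath\'eodory equations under weak pointwise convergence, equicontinuous $m$-bounds and bounded $l$-bounds (see \cite{A77} and the introduction of \cite{LNOS}), and it weakens both hypotheses on the bounds.

\begin{thm}\label{thm:mean}
Let $E\subset\VC$ have divisible mean $l$-bounds, $f_n\in E$ and $f\in\UC$.
\begin{itemize}
\item[(i)] If $f_n\to f$ in $\T_D$, then {\rm(A)} holds.
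\item[(ii)] Suppose that $f\in E\cup\LC$, that $(f_n[0])$ is bounded in $L^1_{loc}$, and that $\int_0^t(f_n-f)[x]\,ds\to0$ locally uniformly in $t$ for each $x\in D$. Then {\rm(W)} holds.
\end{itemize}
In both cases the solutions converge as in {\rm Theorem~\ref{thm:cont}}.
\end{thm}
\begin{proof}
Part (i) follows from Theorem~\ref{thm:DV}. In (ii) we may add $f$ to $E$. Fix $I$ and $j$. The uniform Lipschitz property of the maps $x\mapsto f_n[x]$ gives
\[
C=\sup_n\sup_{x\in B_j}\|f_n[x]\|_{L^1(I)}<\infty,\qquad
\eta_n=\sup_{x\in B_j,\ J\subset I}\Big|\int_J(f_n-f)[x]\,dt\Big|\to0 .
\]
If $L_{J,j}(f_n)\le1/2$, Lemma~\ref{lem:key} gives $\var\gamma\le C+\frac12\var\gamma$ for every arc $\gamma\colon J\to B_j$ of $f_n$. Hence all the arcs of $f_n$ in $I\times B_j$ have variation at most $R=2CK$, where $K$ corresponds to $\ep=1/2$. Now let $\ep$ be arbitrary, and let $K'$ correspond to $\ep$ and $E-E$. For any such arc, Lemma~\ref{lem:key} gives $|\int_J(f_n-f)[\gamma]\,dt|\le K'\eta_n+\ep R$.
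\end{proof}

\begin{rmk}
Divisibility cannot be replaced by any fixed bound, however small. For $N=1$ and $\ep>0$, the uniformly bounded fields $f_n=1+\ep\chi(n(x-(1+\ep)t))$ satisfy $L_{I,j}(f_n)\le2\ep$ and tend to $1$ in $\T_D$. Nevertheless $x(t,f_n,0)=(1+\ep)t$ for all $n$.
\end{rmk}

In the rest of the section we determine which topologies give continuity on the whole space. We say that solutions \emph{depend continuously} on the data when the following holds: if the solution for some data exists on $I\ni0$, then the solutions for nearby data exist on $I$ and are uniformly close to it. We begin with the topologies of \cite{LNO}.

\begin{thm}\label{thm:range}
Let $1\le p<\infty$ and let $\Theta$ be a suitable set of moduli of continuity. For the topology $\T_\Theta$ the following statements are equivalent.
\begin{itemize}
\item[(a)] $x(\cdot,f,x_0)$ depends continuously on $(f,x_0)\in\LC_p\times\R^N$.
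\item[(b)] The solution of \eqref{eq:sys} depends continuously on $(f,F,h)\in\LC_p\times\TC_p\times\TC_p$ and on the initial value.
\item[(c)] Some $\theta\in\Theta$ satisfies $\liminf_{s\to0^+}\theta(s)/s^{1-1/p}>0$.
\end{itemize}
For $p>1$ they hold with the single modulus $s^{1-1/p}$. For $p=1$ they hold for no $\Theta$.
\end{thm}
\begin{proof}
(c)$\Rightarrow$(b). Let $(f_n,F_n,h_n)\to(f,F,h)$. Take $I$, with rational endpoints, and $j$ so large that $\theta^I_j\ge\theta$. There is $c>0$ with $\theta(s)\ge cs^{1-1/p}$ on $[0,|I|]$. By H\"older's inequality, an absolutely continuous curve $\gamma\colon J\to B_j$ with $J\subset I$ and $\|\dot\gamma\|_{L^p(J)}\le c$ belongs to $\K^I_j$. Choose $\delta$ so that $\|m^j_f\|_{L^p(J)}\le c/3$ whenever $J\subset I$ and $|J|\le\delta$. For large $n$ we have $\|(f_n-f)[\gamma]\|_{L^p(I)}\le c/3$ on $\K^I_j$. Then no arc of $f_n$ in $I\times B_j$ with $|J|\le\delta$ can have $\|\dot\gamma\|_{L^p(J)}=c$, since this would give $c\le2c/3$. Considering subarcs, we see that all these arcs satisfy $\|\dot\gamma\|_{L^p(J)}<c$, and so belong to $\K^I_j$. The same is true for $f$.

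Cut $I$ into finitely many fixed intervals of length at most $\delta$. We obtain (A), so $x_n\to x$ by Theorem~\ref{thm:cont}. On each of those intervals the arcs of $x_n$ and $x$ in $B_j$ belong to $\K^I_j$. By the definitions of $\TC_p$ and $\T_\Theta$, it follows that $F_n[x_n]\to F[x]$ and $h_n[x_n]\to h[x]$ in $L^p$. Gronwall's inequality gives the convergence of $y_n$.

(b)$\Rightarrow$(a) is trivial.

(a)$\Rightarrow$(c). Suppose that (c) fails, and write $\theta_n$ and $\K_n$ for $\theta^{[-n,n]}_n$ and $\K^{[-n,n]}_n$. Choose $s_n\in(0,n^{-p}]$ with $\theta_n(s_n)\le s_n^{1-1/p}/(4n)$, and put $v_n=s_n^{-1/p}/n$. Then $v_n\ge1$ and $\theta_n(s_n)\le v_ns_n/4$. Define $f_n\in\LC_p$ by
\[
f_n(t,x)=v_n\,\chi\Big(\frac{8(x_1-v_nt)}{v_ns_n}\Big)\,e_1 .
\]
Let $\gamma\in\K_n$, and suppose that $f_n[\gamma]$ is non-zero at two times $t,t'\in[-n,n]$ with $t'-t\ge s_n$. Cutting $[t,t']$ into at most $2(t'-t)/s_n$ intervals of length at most $s_n$, we get
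\[
v_n(t'-t)-\tfrac14v_ns_n\le|\gamma(t')-\gamma(t)|\le\tfrac12v_n(t'-t),
\]
which is impossible. Hence $\|f_n[\gamma]\|_{L^p(-n,n)}\le v_ns_n^{1/p}=1/n$. Every $\K^I_j$ is contained in $\K_n$ for large $n$, so $f_n\to0$ in $\T_\Theta$. But $x(t,f_n,0)=v_nte_1$ does not tend to $0$.
\end{proof}

The negative statement for $p=1$ applies a fortiori to the weak topologies $\sigma_\Theta\le\T_\Theta$ of \cite{LNO2}.

\begin{defn}
A vector topology $\T$ on the scalar functions of $\SC$ is \emph{solid} if $0$ has a base of neighborhoods $U$ which are solid, that is, such that $g\in U$, $k\in\SC$ and $|k|\le|g|$ imply $k\in U$. For vector or matrix valued functions, $\T$ is defined by the neighborhoods $\{f\mid |f|\in U\}$.
\end{defn}

The topologies $\T_D$, $\T_\Theta$, $\T_V$ and $\T_B$ are solid. So is every topology obtained by integrating $|f|$ along families of curves.

\begin{thm}\label{thm:opt}
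For a solid topology $\T\le\T_B$ the following statements are equivalent.
\begin{itemize}
\item[(a)] $\T\ge\T_V$.
\item[(b)] $x(\cdot,f,x_0)$ depends continuously on $(f,x_0)\in\LC\times\R^N$ in the norm of $W^{1,1}(I)$.
\item[(c)] The solution of \eqref{eq:sys} depends continuously on $(f,F,h)\in\LC\times\SC\times\SC$ and on the initial value.
\item[(d)] Statement {\rm(c)} holds on the set of triples $(f,J_xf,0)$, with $f\in\LC$ of class $C^1$ in $x$.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:cont}, (a) implies (b) and (c), and clearly (c) implies (d). Assume (b) or (d), and fix $I=[-T,T]$ and $\bar x\in\R^N$. We claim that there are $\delta,C>0$ and a neighborhood $U$ of $0$ such that
\begin{equation}\label{eq:claim}
\|g[\gamma]\|_{L^1(I)}\le C
\end{equation}
for all $g\in U$ and all Lipschitz curves $\gamma$ on $I$ with $|\gamma(0)-\bar x|\le\delta$ and $\var\gamma\le\delta$.

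Continuity at the zero field gives $\delta\in(0,1]$ and a solid neighborhood $W$ of $0$ with the following property. Suppose that $|x_0-\bar x|\le\delta$, that $|f|\in W$ and, in case (d), that $|J_xf|\in W$. Then the solution exists on $I$. In case (b) it satisfies $\|\dot x\|_{L^1(I)}\le1$. In case (d) the solution of the variational equation with $y(0)=e_1$ satisfies $|y-e_1|\le1/2$ on $I$.

Take a solid $U$ with $U+U\subset W$. Since $\T\le\T_B$, we may decrease $\delta$ so that $|\dot\gamma|\in U$ for all the curves in the claim; here $\dot\gamma$ is regarded as a function independent of $x$ which vanishes outside $I$. Fix such a curve, $g\in U$ and $r\in(0,1]$. Put
\[
w(t)=\min_{|z|\le r}|g(t,\gamma(t)+z)|\quad\text{for a.e. }t\in I,\qquad w=0\ \text{ elsewhere}.
\]
Fix a smooth $\psi\colon\R^N\to[0,1]$ supported in $B_1$ and equal to $1$ on $B_{1/2}$, and write $z=x-\gamma(t)$.

In case (b), choose a step function $\sigma$ with values $\pm1$ such that $|\int_0^t\sigma w\,ds|\le r/2$ for all $t$. Let
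\[
f(t,x)=\dot\gamma(t)+\sigma(t)\,w(t)\,\psi(z/r)\,e_1 .
\]
Then $f\in\LC$ and $|f|\le|\dot\gamma|+|g|$, so $|f|\in W$. The solution starting at $\gamma(0)$ is $\gamma(t)+e_1\int_0^t\sigma w\,ds$. Therefore $\int_Iw\le1+\delta\le2$.

In case (d), put $c=1/(1+\max|\nabla\psi|)$ and
\[
f(t,x)=\dot\gamma(t)+c\,w(t)\,\psi(z/r)\,z .
\]
Then $|f|\le|\dot\gamma|+|g|$ and $|J_xf|\le|g|$. The solution starting at $\gamma(0)$ is $\gamma$, and $y(t)=\exp(c\int_0^tw\,ds)\,e_1$. Comparing $y(T)$ with $y(-T)$, we get $c\int_Iw\le\log3$.

As $r\to0$, the function $w$ increases to $|g[\gamma]|$ a.e.\ on $I$. This proves \eqref{eq:claim} in both cases.

Now cover $B_j$ by finitely many open balls with centers $\bar x_i$ and radii $\delta_i$ given by the claim. Let $\delta=\min\delta_i$, $C=\max C_i$ and $U=\bigcap U_i$. By (V3), a Lipschitz curve of $\V^I_j$ splits into at most $1+j/\delta$ pieces, and \eqref{eq:claim} applies to each piece extended by constants. By (V2), $\|g\|_{I,j}\le C(1+j/\delta)$ for $g\in U$. Thus every seminorm of $\T_V$ is continuous for $\T$.
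\end{proof}

The norm of $W^{1,1}$ in (b) cannot be replaced by the uniform norm, even with another topology in the role of $\T_V$.

\begin{prop}\label{prop:none}
There are two solid topologies $\T^0,\T^1\le\T_B$ such that $x(\cdot,f,x_0)$ depends continuously on $(f,x_0)\in\LC\times\R^N$ for each of them, but for no vector topology weaker than both.
\end{prop}
\begin{proof}
For $m\ge1$ let $r_m=2^{-m}$ and $J_m=[r_m,2r_m]$. For $i=0,1$, let $Q^i_m$ be the union of the closed balls of radius $r_m$ centered at $3r_m(k+i/2)e_1$, $k\in\Z$. Put $S^i_j=\bigcup_{m\ge j}J_m\times Q^i_m$, and let $\T^i$ be generated by the seminorms
\[
q^i_j(g)=\sup_{\gamma\in C([-j,j],B_j)}\int_{\{t\in[-j,j]\,\mid\,(t,\gamma(t))\notin S^i_j\}}|g[\gamma]|\,dt .
\]
Let $f_n\to f$ in $(\LC,\T^i)$, and let $x_n,x$ be solutions with $x_n(0)\to x(0)$. Suppose that $x$ is defined on an interval $I$ with $0$ in its interior, and fix an integer $\nu>\max_I|x|$. Take $j\ge\nu$ large and put $\tau=2r_j$. The following estimates hold as long as $x_n$ stays in $B_\nu$.

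During $[0,\tau]$, the length travelled by $x_n$ outside $S^i_j$ is at most $\ell=\int_0^\tau m^\nu_f+q^i_j(f_n-f)$. Let $\ell_m$ be the part travelled during $J_m$. The balls of $Q^i_m$ are at mutual distance at least $r_m$, so $x_n$ meets at most $1+\ell_m/r_m$ of them during $J_m$. Its displacement during $J_m$ is therefore at most $3\ell_m+2r_m$. Summing over $m\ge j$ gives $|x_n-x_n(0)|\le3\ell+2\tau$ on $[0,\tau]$. On the rest of $I$, the integral of $|(f_n-f)[x_n]|$ is at most $q^i_j(f_n-f)$. Gronwall's inequality with $l^\nu_f$ now gives
\[
|x_n-x|\le C\Big(\tau+\int_0^\tau m^\nu_f\,dt\Big)+o(1)\qquad(n\to\infty),
\]
with $C$ independent of $j$. As $j$ is arbitrary, $x_n$ stays in $B_\nu$ for large $n$ and converges to $x$ uniformly on $I$.

The interiors of $Q^0_n$ and $Q^1_n$ cover the axis $\R e_1$. Choose smooth functions $\psi^i_n$ supported in $Q^i_n$ with $\psi^0_n+\psi^1_n=1$ on this axis, and let $f^i_n=2^n\mathbf 1_{J_n}(t)\,\psi^i_n(x)\,e_1$. Then $q^i_j(f^i_n)=0$ for $n\ge j$. Hence $f^0_n+f^1_n\to0$ in every vector topology weaker than both $\T^0$ and $\T^1$. However, $x(1,f^0_n+f^1_n,0)=e_1$.
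\end{proof}

\section{Linearized skew-product flows of any order}\label{sec:lin}
We now construct the linearized flow on the whole space $\VC^1$, together with its analogues of higher order. The fields need not be continuous or locally bounded in $x$.

\begin{thm}\label{thm:Ck}
Let $k\ge1$. Then $\VC^k\subset\UC$. For $f\in\VC^k$ the map $x(t,f,\cdot)$ is of class $C^k$, and $y(t)=\partial_{x_0}x(t,f,x_0)\,y_0$ is the solution of
\[
\dot y=J_xf\big(t,x(t,f,x_0)\big)\,y,\qquad y(0)=y_0 .
\]
The derivatives in $x_0$ of order at most $k$ are jointly continuous in $(t,f,x_0)\in\R\times\VC^k\times\R^N$, $t\in I_{f,x_0}$. In particular, the linearized skew-product flow $(t,f,x_0,y_0)\mapsto(f_t,x(t),y(t))$ is continuous on $\VC^1\times\R^N\times\R^N$.
\end{thm}
\begin{proof}
Let $f\in\VC^1$. For $\gamma_0,\gamma_1\in\V^I_j$ we have, in $L^1(I)$,
\begin{equation}\label{eq:mvt}
f[\gamma_1]-f[\gamma_0]=A\,(\gamma_1-\gamma_0),\qquad A=\int_0^1(J_xf)\big[(1-\alpha)\gamma_0+\alpha\gamma_1\big]\,d\alpha ,
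\end{equation}
where the integrand is a continuous function of $\alpha$ with values in $L^1(I)$. Indeed, \eqref{eq:mvt} holds for $f^\ep$, and $J_x(f^\ep)=(J_xf)^\ep$. We pass to the limit by Proposition~\ref{prop:complete} and the convexity of $\V^I_j$. The difference of two solutions thus solves a linear equation with integrable coefficients, and so $f\in\UC$.

Take $0\in I\subset I_{f,x_0}$, $\gamma_0=x(\cdot,f,x_0)$ and $\gamma_1=x(\cdot,f,x_0+v)$. By \eqref{eq:mvt}, $\gamma_1-\gamma_0=Y_v\,v$, where $\dot Y_v=A\,Y_v$ and $Y_v(0)=\mathrm{Id}$. As $v\to0$, Theorem~\ref{thm:cont} gives $\gamma_1\to\gamma_0$ in $W^{1,1}(I)$. Hence $A\to(J_xf)[\gamma_0]$ in $L^1(I)$, and $Y_v\to Y_0$ uniformly. This proves differentiability and the variational equation. Joint continuity follows from Corollary~\ref{cor:flow}, which settles the case $k=1$.

For $k\ge2$, put $\hat f(t,x,y)=(f(t,x),J_xf(t,x)\,y)$. The components of its derivatives of order at most $k-1$ are sums of components of $\partial_x^\alpha f$, $|\alpha|\le k$, possibly multiplied by a coordinate of $y$. Hence $f\mapsto\hat f$ maps $\VC^k$ continuously into the space $\VC^{k-1}$ over $\R^{2N}$. The solution of $\hat f$ is $(x,\partial_{x_0}x\cdot y_0)$, and the theorem follows by induction.
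\end{proof}

Combining this with Theorems~\ref{thm:embed}, \ref{thm:exist} and~\ref{thm:cont}, we obtain a statement which involves no test curves.

\begin{cor}\label{cor:mean}
Every $f\in C^1(\R^N,L^1_{loc})$ has solutions for all initial data, and they depend continuously on $f$ at every field with uniqueness. For $k\ge1$, every $f\in C^{k+1}(\R^N,L^1_{loc})$ generates a unique flow of class $C^k$ in $x_0$. This flow and its derivatives of order at most $k$ depend continuously on $f\in C^{k+1}(\R^N,L^1_{loc})$.
\end{cor}

Between $C^1$ and $C^2$, the threshold for uniqueness is Osgood's condition, imposed on the derivative of the field.

\begin{prop}\label{prop:osgood}
Let $\omega$ be a modulus of continuity with $\int_0^1ds/\omega(s)=\infty$. If $f\in C^1(\R^N,L^1_{loc})$ and, for all $I$ and $j$, the derivative of $x\mapsto f[x]\in L^1(I)$ has a multiple of $\omega$ as a modulus of continuity on $B_j$, then $f\in\UC$.
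\end{prop}
\begin{proof}
By symmetry it suffices to prove local forward uniqueness. Let $\gamma$ and $\gamma+z$ be solutions on $J=[a,b]$ with values in $B_j$ and $z(a)=0$. The derivatives $\partial_i(f[x])$, $x\in B_{3j}$, form a compact, hence uniformly integrable, subset of $L^1(J)$. We may therefore shorten $J$ so that $L_{J,3j}(f)\le1/2$. Put $\Delta(x,v)=f[x+v]-f[x]$. For $x,x'\in B_j$ and $v,v'\in B_{2j}$,
\[
\|\Delta(x',v')-\Delta(x,v)\|_{L^1(J)}\le\tfrac12|v'-v|+C\,\omega(|v|)\,|x'-x| .
\]
Telescope along a partition of $[a,t]$ as in Lemma~\ref{lem:key}, starting from $\Delta(\gamma(a),0)=0$, and let the mesh tend to $0$. This gives
\[
\int_a^t|\dot z|\,ds=\int_a^t\big|f[\gamma+z]-f[\gamma]\big|\,ds\le\frac12\int_a^t|\dot z|\,ds+C\int_a^t\omega(|z|)\,|\dot\gamma|\,ds .
\]
Hence $|z(t)|\le2C\int_a^t\omega(|z|)\,|\dot\gamma|\,ds$, and $z=0$ by Osgood's lemma.
\end{proof}

The Jacobians admitted in \cite[Theorem 6.1]{LNO} need not belong to $\VC$; the one in \cite[Example 6.3]{LNO} jumps across straight lines. The following criterion covers them. It concerns a single field, and it tests the Jacobian only along the solutions of that field and only in the weak sense. The preliminary step of the proof is a standard application of Rademacher's theorem.

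\begin{thm}\label{thm:iff}
Let $g\in\LC$, and let $X(t,x_0)=x(t,g,x_0)$, defined on the open set $\Omega\subset\R^{1+N}$. The following statements are equivalent.
\begin{itemize}
\item[(a)] $X$ is differentiable in $x_0$, and $Y=\partial_{x_0}X$ is continuous on $\Omega$.
\item[(b)] There is a Borel function $G$ with $m$-bounds, equal to $J_xg$ a.e.\ in $\R^{1+N}$, such that $x_0\mapsto\int_0^tG(s,X(s,x_0))\,ds$ is continuous for every $t$.
\end{itemize}
For any $G$ as in {\rm(b)} and every $x_0$, one has $\dot Y=G(t,X(t,x_0))\,Y$ and $Y(0)=\mathrm{Id}$.
\end{thm}
\begin{proof}
We work on sets $I\times O$, where $0\in I$ and $O$ is an open ball with $I\times\overline O\subset\Omega$. Choose $j$ with $|X|<j$ there. By Gronwall's inequality the maps $X(t,\cdot)$, $t\in I$, are bi-Lipschitz on $O$ with constant $\Lambda=\exp\int_Il^j_g$. By Fubini's theorem, the map $H(t,x_0)=(t,X(t,x_0))$ and its inverse preserve null sets. Write $d_v=X(\cdot,x_0+v)-X(\cdot,x_0)$.

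Let $G$ be any Borel function with $m$-bounds which equals $J_xg$ a.e., and let $Y_G(\cdot,x_0)$ solve the linear problem in the statement. We first show that, for a.e.\ $x_0\in O$,
\begin{equation}\label{eq:ae}
\partial_{x_0}X(t,x_0)=Y_G(t,x_0)\qquad\text{for all }t\in I .
\end{equation}
By Rademacher's theorem and the property of $H$ just noted, for a.e.\ $x_0$ the map $g(t,\cdot)$ is differentiable at $X(t,x_0)$, with Jacobian $G(t,X(t,x_0))$, for a.e.~$t$. For such $x_0$ we have $\dot d_v=G(t,X)\,d_v+r_v$, where $|r_v|/|v|\to0$ a.e.\ and $|r_v|/|v|\le\Lambda(l^j_g+m^j_G)$. Dominated convergence and Gronwall's inequality give \eqref{eq:ae}.

(b)$\Rightarrow$(a). Let $x_n\to x_0$ in $O$. The functions $G[X(\cdot,x_n)]$ are dominated by $m^j_G$ and their primitives converge, so they converge weakly in $L^1(I)$ to $G[X(\cdot,x_0)]$. The functions $Y_G(\cdot,x_n)$ are bounded and equicontinuous, and any uniform limit of a subsequence solves the integral equation of $Y_G(\cdot,x_0)$. Thus $Y_G$ is continuous on $I\times O$. By \eqref{eq:ae}, the Lipschitz map $X(t,\cdot)$ has a continuous distributional derivative, so it is of class $C^1$ and $Y=Y_G$.

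(a)$\Rightarrow$(b). Let $i$ be an integer with $|X(\cdot,x_0)|<i$ on $[s,t]$. For small $v$ we have $|d_v(t)-d_v(s)|\le\int_s^tl^i_g\,|d_v|\,du$, and hence, for all $v$,
\[
|(Y(t,x_0)-Y(s,x_0))\,v|\le\int_s^tl^i_g(u)\,|Y(u,x_0)\,v|\,du .
\]
So $Y(\cdot,x_0)$ is locally absolutely continuous, and it is invertible because $X(t,\cdot)$ is locally bi-Lipschitz. Let $i(x)$ be the least integer greater than $|x|$. For each $x_0$, the matrix $A=\dot Y\,Y^{-1}$ satisfies
\begin{equation}\label{eq:Abound}
|A(t,x_0)|\le l_g^{\,i(X(t,x_0))}(t)\qquad\text{for a.e. }t .
\end{equation}
After changing $g$ on a null set of times, we may assume that every $g(t,\cdot)$ is locally Lipschitz. Let $G_0$ be its Jacobian where this exists, and $0$ elsewhere. The map $H$ is a homeomorphism of $\Omega$ onto an open set. Define $G(H(t,x_0))=A(t,x_0)$ at the points where $\dot Y$ exists and \eqref{eq:Abound} holds, and $G=G_0$ at all other points of $\R^{1+N}$. Then $G$ is a Borel function, $l_g^{j+1}$ is an $m$-bound for it on $B_j$, and $G[X(\cdot,x_0)]=A(\cdot,x_0)$ a.e.\ for every $x_0$. By \eqref{eq:ae} applied to $G_0$, we have $G=G_0$ a.e.

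Finally, let $x_n\to x_0$. Then $Y(\cdot,x_n)$ and its inverse converge uniformly on $I$. The derivatives $\dot Y(\cdot,x_n)$ are dominated by $\Lambda l^j_g$, so they converge weakly in $L^1(I)$. Hence $\int_0^tA(s,x_n)\,ds\to\int_0^tA(s,x_0)\,ds$.
\end{proof}

\begin{rmk}
In \cite[Theorem 6.1]{LNO}, the pair $(g,G)\in\LC_p\times\TC_p$ is a limit in $\T_\Theta\times\T_\Theta$ of pairs $(f_n,J_xf_n)$, with $\Theta$ given by \eqref{eq:thetaE}. Passing to the limit in the sense of distributions gives $G=J_xg$ a.e. By Remark~\ref{rmk:recover}, the solutions $X(\cdot,x_0)$ are limits of solutions of $f_n$, so locally in $x_0$ they belong to one set $\K^I_j$. Condition (b) then follows from $G\in\TC_p$. That theorem is thus a special case of (b)$\Rightarrow$(a).
\end{rmk}

We close with two examples. The first one shows that Corollary~\ref{cor:mean} and Proposition~\ref{prop:osgood} are sharp.

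\begin{exmpl}
Let $N=1$ and $f(t,x)=1+b(x-t)$, so that $z=x-t$ solves $\dot z=b(z)$. Write $z_+=\max\{z,0\}$.

Take $b(z)=z_+^k$ with $k\ge1$. Then $x\mapsto f[x]$ is of class $C^k$, and its $k$-th derivative is Lipschitz because $b^{(k)}$ has bounded variation. The flow of $\dot z=b(z)$ is the identity for $z_0\le0$. For small $z_0>0$ it equals $e^tz_0$ if $k=1$, and $z_0+tz_0^k+o(z_0^k)$ if $k\ge2$. It is not of class $C^k$, so $C^{k+1}$ cannot be replaced by $C^{k,1}$ in Corollary~\ref{cor:mean}.

Now take $b(z)=\omega(z_+)$, where $\omega$ is a concave modulus of continuity with $\int_0^1ds/\omega(s)<\infty$. Since $b'$ is non-negative and non-increasing on $(0,\infty)$, we have $\int_\R|b'(z+s)-b'(z)|\,dz\le2\omega(s)$ for $s>0$. Thus the derivative of $x\mapsto f[x]$ has modulus $2\omega$, while uniqueness fails at $z=0$.
\end{exmpl}

\begin{exmpl}\label{ex:wild}
Let $w\colon\R\to[0,1]^N$ be a $1$-periodic Borel map which carries the Lebesgue measure of $[0,1]$ to that of $[0,1]^N$. Let $b\in W^{k+1,1}_{loc}(\R^N,\R^N)$ with $k\ge1$. Composition with $w$ is an isometry from $L^1([0,1]^N)$ into $L^1(0,1)$, and $x\mapsto b(x-\cdot)\in L^1([0,1]^N)$ is of class $C^{k+1}$. Therefore
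\[
f[x]=b(x-w(\cdot))
\]
defines an element of $C^{k+1}(\R^N,L^1_{loc})\subset\VC^k$. By Corollary~\ref{cor:mean}, every Cauchy problem for $f$ has exactly one maximal solution, and the flow is of class $C^k$.

If $N\ge k+2$, we may take $b(x)=\sum_n2^{-n}|x-q_n|^{-1/2}e_1$, with $(q_n)$ dense in $\R^N$. For a.e.\ $t$, the field $f(t,\cdot)$ is then essentially unbounded on every ball. It has no $m$-bound and no $l$-bound, so it belongs to none of the spaces of \cite{LNO,LNO2,LNOS}.
\end{exmpl}

\end{document}
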